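# Labourie's asymptotic Plateau problem: sharp hypotheses, intrinsic curvature and compactness

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $X$ is a smooth, complete, simply connected Riemannian 3-manifold with sectional curvature $\sec\le-1$. We write $\partial X$ for its ideal boundary, $SX$ for its unit tangent bundle, $g^t$ for the geodesic flow, and $v^+\in\partial X$ for the endpoint of the ray tangent to $v$.

A *problem* is a pair $(Y,\phi)$, where $Y$ is a connected surface and $\phi:Y\to\partial X$ is a local homeomorphism. It is *exceptional* if $\phi$ is a covering of the complement of at most two points. A *section* is a continuous right inverse of $\phi$ over a subset of $\partial X$.

Let $\psi:SX\to(0,\infty)$ be smooth. A *$\psi$-solution* is an immersion $e:Y\to X$, smooth for some smooth structure on $Y$, whose unit normal $\nu$ and shape operator $A=\nabla\nu$ satisfy
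$$A>0,\qquad \det A=\psi(\nu),\qquad \mathrm I+\mathrm{III}\ \text{is complete},\qquad \nu^+=\phi .$$
For constant $\psi=k\in(0,1)$ these are Labourie's $k$-surfaces.

### Known results

Following Rosenberg–Spruck [RS], Labourie [L2] proved uniqueness and partial existence results for $k$-surfaces under bounded geometry. Smith [S1] proved compactness, existence and continuous dependence for holomorphic data on the disc $\mathbb D$, with $X=\mathbb H^3$. In [S2] he solved all non-exceptional problems in $\mathbb H^3$. Continuous dependence for holomorphic data on $\mathbb C$ is left open there, and is expected to fail [S2, Remark 1.3.1].

The strongest result I know is [S3, Theorem 1.2.2]: *if the curvature of $X$ is bounded below and $\psi=k\in(0,1)$, a problem has a solution if and only if it is non-exceptional, and the solution is unique.* That paper also proves monotone convergence, dynamical stability and higher-dimensional analogues. It conjectures the same existence and uniqueness statement for constant intrinsic curvature [S3, §1.3, item (3)].

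### New results

Call $X$ *convex at infinity* if, for every $\xi\in\partial X$ and every neighbourhood $W$ of $\xi$ in $\partial X$, there is a closed convex $Q\subset X$ with $\partial X\setminus W\subset\partial_\infty Q$ and $\xi\notin\partial_\infty Q$. This is a form of the strict convexity condition of [RT]. It fails in examples of Ancona [Anc] and Borbély [Bo].

**Theorem A (existence).** *Let $\sup\psi<1$. Every non-exceptional problem has a $\psi$-solution if and only if $X$ is convex at infinity.*

**Theorem B (the threshold for uniqueness).** *Let $0<k<1$, and let $G:[0,\infty)\to[1,\infty)$ be nondecreasing with $G(2r)\le CG(r)$. Consider the condition*
$$-G(d(o,\cdot))^2\le\sec\le-1\quad\text{for some }o\in X.\tag{1}$$

1. *If $\int^\infty dr/G=\infty$, then in every $X$ satisfying (1), non-exceptional problems have exactly one $k$-solution and exceptional problems have none.*
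2. *If $\int^\infty dr/G<\infty$, then in some $X$ satisfying (1), some non-exceptional problem has infinitely many $k$-solutions.*

Thus uniqueness holds when $\sec\ge-C(1+r)^2$, and can fail when the exponent is $2+\varepsilon$.

**Theorem C (intrinsic curvature).** *Suppose $\sec\ge-\Lambda^2$ and $\psi(v)+\sec(v^\perp)\le-c^2$ for constants $\Lambda,c>0$. A problem has a $\psi$-solution if and only if it is non-exceptional.*

For $\kappa\in(-1,0)$, the choice $\psi(v)=\kappa-\sec(v^\perp)$ gives surfaces of constant intrinsic curvature $\kappa$. This proves the existence and non-existence parts of Smith's conjecture. I do not prove its uniqueness part.

Say that $\phi_j\to\phi$ *in the sense of Carathéodory* if the convergence is locally uniform on $Y$ and the following holds for every $y\in Y$ and every open disc $D\ni\phi(y)$: if infinitely many $\phi_j$ have a section over $D$ through $y$, then so does $\phi$.

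**Theorem D (compactness).** *Assume either that $X$ is convex at infinity and $\sup\psi<1$, or the hypotheses of Theorem C. Let $(Y,\phi_j)$ and $(Y,\phi)$ be non-exceptional, with $\phi_j\to\phi$ in the sense of Carathéodory. Then any $\psi$-solutions $e_j$ of $(Y,\phi_j)$ subconverge to a $\psi$-solution of $(Y,\phi)$. The normals converge locally uniformly on $Y$, and the surfaces converge locally smoothly as graphs.*

The condition on sections cannot be dropped. Homeomorphisms $\mathbb D\to2\mathbb D\subset\partial\mathbb H^3$ can converge to the identity of $\mathbb D$, while their solutions all have the same image.

**Corollary E (continuous dependence).** *Let $Y$ be any Riemann surface, and let $\phi_j,\phi:Y\to\partial\mathbb H^3$ be non-exceptional holomorphic problems. If $\phi_j\to\phi$ locally uniformly, then for $0<k<1$ the $k$-solutions converge in $C^\infty_{\rm loc}(Y)$.*

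For $Y=\mathbb D$ this is the result of [S1]. For $Y=\mathbb C$ it settles the question in [S2]: the dependence is continuous.

The ends used below are modelled on those of Kulkarni–Pinkall [KP] and Smith [S3]. The pseudoholomorphic formulation and the degeneration to tubes are Labourie's ideas [L1]. We construct solutions by Perron's method, in the spirit of [Is], and use no earlier existence theorem for $k$-surfaces.

## 2. Ends

For $v\in S_xX$, the *hemisphere* at $x$ centred on $v$ is
$$H(v)=\{w^+: w\in S_xX,\ \langle v,w\rangle\ge0\}.$$
We use the following standard facts of comparison geometry [BGS].

- The sets $H(g^tv)$ decrease with $t$ and shrink to $v^+$, locally uniformly in $v$.
- If $x_j\to\zeta\in\partial X$, the visual diameter from $x_j$ of any compact subset of $\partial X\setminus\{\zeta\}$ tends to $0$. If also $\xi_j\to\zeta$, the rays $[x_j,\xi_j]$ converge to $\zeta$.
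- The outer normal rays of a nonempty closed convex set $Q$ correspond bijectively to the points of $\partial X\setminus\partial_\infty Q$.

An *end* is a Riemannian manifold $E$ with a local isometry $\pi:E\to X$, such that no component of $E$ is complete and no maximal geodesic has finite length. Geodesics have unit speed, and we identify tangent vectors with their images in $X$.

The *height* $h(p)$ is the supremum of the radii of the balls on which $\exp_p$ is defined. It is finite and 1-Lipschitz. The ball $B(p,h(p))$ projects isometrically, and the sets $\{h\ge t\}$, $t>0$, are complete. Put $\Sigma_t=\{h=t\}$ and $\Sigma=\Sigma_1$. For example, $X\setminus Q$ is an end with height $d(Q,\cdot)$.

**Lemma 1.** *Let $E$ be an end.*

*(a) The height is locally $C^{1,1}$. Its gradient lines, called vertical lines, are geodesics $(0,\infty)\to E$ parametrised by $h$. Thus $E=\Sigma\times(0,\infty)$ and $\pi(s,t)=\exp t\nu(s)$, where $\nu:\Sigma\to SX$ is locally Lipschitz. We write $e(s)$ for the base point of $\nu(s)$.*

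*(b) Where $\nu$ is differentiable, the image of $(de,\nabla\nu)$ is a Lagrangian plane in $\nu^\perp\oplus\nu^\perp$, and $\langle de,\nabla\nu\rangle\ge0$. The shape operator $S$ of $\Sigma_t$ is at least $\tanh t$ almost everywhere. On $\{h\ge1\}$ the projection to $\Sigma$ multiplies lengths by at most $\cosh1/\cosh h$. Along every geodesic, $(\sinh h)''\ge\sinh h$.*

*(c) For a small neighbourhood $U$ of $s\in\Sigma$, the map $\pi$ is injective on $U\times(0,\infty)$ and $\nu^+$ is injective on $U$. For every $T$, the set $\pi(U\times(T,\infty))$ contains all points of $X$ near $\nu(s)^+$.*

*(d) If $w$ is a unit vector with $dh(w)\ge0$, its ray exists for all positive time. We call it rising. Its projection to $\Sigma$ converges to a point $\sigma(w)$, locally uniformly in $w$, and $\nu(\sigma(w))^+=w^+$.*

*Proof.* (a) Let $h(p)=r$. Some geodesic from $p$ ceases to exist at time $r$. Let $q\in X$ be the endpoint of its projection, and let $\nu\in S_qX$ point towards $\pi p$.

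A ray from $q$ making an acute angle with $\nu$ starts inside $B(\pi p,r)$, so its initial part lifts to $B(p,r)$. The lift does not extend to time $0$, since the original geodesic would then extend too. It therefore extends to $(0,\infty)$. Hence
$$O(\nu)=\{\exp_q w:\langle w,\nu\rangle>0\}$$
lifts continuously to $E$. This set contains $\overline B(\exp t\nu,t)\setminus\{q\}$ for all $t>0$. So $q$ is unique, and $h=t$ at the lift of $\exp t\nu$. Uniqueness and openness of the domain of $\exp$ show that $\nu$ depends continuously on $p$.

Let $p_1,p_2$ be close to $p$, with corresponding $q_i,\nu_i$. By continuity, the function $\langle\exp_{q_1}^{-1}(\cdot),\nu_1\rangle$ increases along $[q_2,\pi p_2]$. If it were positive at $q_2$, this closed segment would lie in $O(\nu_1)$ and would lift through $p_2$, which it does not. Thus
$$\langle\exp_{q_1}^{-1}q_2,\nu_1\rangle\le0,\qquad \langle\exp_{q_2}^{-1}q_1,\nu_2\rangle\le0.\tag{2}$$
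For $t_1,t_2>0$, the convex function $\lambda\mapsto d(\exp\lambda t_1\nu_1,\exp\lambda t_2\nu_2)$ is therefore nondecreasing on $[0,\infty)$. So $q$, and hence $\nu$, is locally Lipschitz in $p$. A 1-Lipschitz function growing at unit rate along a geodesic is differentiable there, with gradient tangent to the geodesic. This proves (a).

(b) The plane is Lagrangian because the geodesic flow preserves the contact structure. Adding the inequalities (2) gives the sign. The corresponding Jacobi fields satisfy $|V|''\ge|V|$ and $|V|'(0)\ge0$, so $|V|'\ge|V|\tanh t$. This gives the bounds on $S$ and on the projection. It also gives $\operatorname{Hess}\sinh h\ge\sinh h$ almost everywhere, which suffices since $h$ is $C^{1,1}$.

(c) Injectivity of $\pi$ follows from the monotonicity after (2). If $\nu_1^+=\nu_2^+$, then (2) makes the convex Busemann function of this point constant on $[q_1,q_2]$. Horospheres contain no segments, so $q_1=q_2$ and $\nu_1=\nu_2$.

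For the last assertion, the frontier of $\pi(U\times(T,\infty))$ lies in the image of $(\partial U\times[T,\infty))\cup(\overline U\times\{T\})$. This image misses a truncated cone about $\nu(s)^+$. The cone is connected and meets $\pi(U\times(T,\infty))$, so it lies in that set.

(d) By (b), $\sinh h$ grows at least like $\cosh t$ along the ray. So the ray is complete, and its projection to the complete surface $\Sigma$ has exponentially decaying speed. ∎

Every solution defines an end $Y\times(0,\infty)$, with $\pi(y,t)=\exp t\nu(y)$ and $h=t$. Indeed, the metric on each level dominates $\mathrm I$, and over compact subsets of $X$ it dominates a multiple of $\mathrm I+\mathrm{III}$. Hence the levels and the superlevel sets are complete. On a maximal geodesic of finite length, the positive convex function $t$ would tend to $0$ at both ends, which is impossible.

Conversely, for any end, $\nu$ is complete for the Sasaki metric. A path of finite Sasaki length stays in a compact subset of $SX$, so it has finite length in $\Sigma$.

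## 3. The envelope of a problem

Fix $(Y,\phi)$. Consider pairs $(x,\alpha)$, where $\alpha$ is a section over a hemisphere at $x$. Identify two pairs with the same $x$ if their sections agree somewhere. Two hemispheres at $x$ have connected intersection, and any three have a common point, so this is an equivalence relation. The quotient $\mathcal E$ is the *envelope*, and $\pi:\mathcal E\to X$ is the obvious map.

A section over a hemisphere extends to a neighbourhood of it. If $\alpha$ is a section over an open set $W$, the class $[x,\alpha]$ is well defined whenever $W$ contains a hemisphere at $x$. We use the maps $x\mapsto[x,\alpha]$ as charts. Two sections agree on an open and closed subset of their common domain, and hence so do two charts. Thus $\mathcal E$ is a Hausdorff manifold, and we make $\pi$ a local isometry. If $\phi$ is injective, so is $\pi$.

The representatives of $p\in\mathcal E$ combine into a section $\alpha_p$ over the union $D_p$ of their hemispheres. Since hemispheres can be tilted slightly, we have:

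**(P)** The condition $\xi\in D_p$ is open in $(p,\xi)$. The point $\alpha_p(\xi)$ is continuous in $\xi$ and locally independent of $p$. If $\pi p=\pi p'$ and $\alpha_p(\xi)=\alpha_{p'}(\xi)$ for some $\xi$, then $p=p'$.

**Lemma 2.** *The envelope is connected. It is incomplete unless $\phi$ is injective and omits at most one point.*

*Proof.* The pairs $(v,y)$ with $v^+=\phi(y)$ form a space homeomorphic to $X\times Y$. Let $Z$ consist of the pairs for which there is a section over $H(v)$ through $y$. This set is invariant under the forward geodesic flow, and every compact path eventually flows into it. So $Z$ is connected, and it maps continuously onto $\mathcal E$.

If $\mathcal E$ is complete, then $\pi$ is bijective. Two preimages of $\xi$ would give two points over each $x$ near $\xi$, so $\phi$ is injective. If $\phi$ omitted two points, there would be no point over the geodesic joining them. ∎

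Call an open set $E\subset\mathcal E$ *concave* if it has no complete component, and every maximal geodesic $\gamma:(t_-,t_+)\to E$ with $t_->-\infty$ satisfies $t_+=\infty$ and $\gamma'(t)^+\in D_{\gamma(t)}$ for all $t$. A concave set is an end. If $\mathcal E$ is incomplete, then by Lemma 2 any union of concave sets is concave. We extend the height of a concave set by $0$ to a 1-Lipschitz function on $\mathcal E$.

**Lemma 3.** *Let $E$ be concave.*

*(a) The map $\beta(s)=\alpha_{(s,t)}(\nu(s)^+)$ identifies $\Sigma$ with an open set $Y(E)\subset Y$. The point $(s,t)$ is represented by a section over $H(g^t\nu(s))$ through $s$.*

*(b) If $\alpha$ is a section over an open set and $\alpha(\xi)\in Y(E)$, then $[x,\alpha]\in E$ for all $x$ near $\xi$. In particular, points $(s_m,t_m)$ of another concave set $E'$, with $t_m\to\infty$ and $s_m\to s\in Y(E')\cap Y(E)$, eventually lie in $E$.*

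*(c) If $E\subset E'$ are concave, then $Y(E)\subset Y(E')$. The set $\{h>T\}$ is concave, and $Y(\{h>T\})=Y(E)$.*

*(d) Suppose the rays from $x$ to a hemisphere at $x$, with their initial point removed, lift continuously to maximal geodesics $\gamma_\xi:(0,\infty)\to E$. Then there is a section $\alpha$ over this hemisphere such that $\gamma_\xi(t)\to[x,\alpha]$ as $t\to0$.*

*(e) Any end with a continuous injection $\beta:\Sigma\to Y$ satisfying $\phi\beta=\nu^+$ embeds in $\mathcal E$ as a concave set, compatibly with (a).*

*Proof.* By (P), $\beta$ is continuous and independent of $t$. Lemma 1(d) gives a section $\beta\circ\sigma$ over $H(\nabla h(p))$. It agrees with $\alpha_p$ at the centre, so it represents $p$.

Suppose $\alpha(\xi)=\beta(s)$. For a small neighbourhood $U$ of $s$ and large $T$, it follows that every $p\in U\times(T,\infty)$ equals $[\pi p,\alpha]$. By Lemma 1(c), $[x,\alpha]\in U\times(T,\infty)$ for all $x$ near $\xi$. This proves (b). Since $U$ is arbitrarily small, it also proves that $\beta$ is injective, and (a) follows.

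A vertical line of $E$ is eventually rising in $E'$, which gives the inclusion in (c). The rest of (c) follows from (a) and convexity of $h$. For (d), put $\alpha(\xi)=\alpha_{\gamma_\xi(t)}(\xi)$ and use (P).

For (e), send $p$ to the class of $\beta\circ\sigma$ over $H(\nabla h(p))$. This is a local isometry. If $p,p'$ have the same image, they have rising rays over the same ray of $X$ with the same limit $\sigma$. By Lemma 1(c) these rays eventually coincide, so $p=p'$. The image is concave because a maximal geodesic with $t_->-\infty$ has $h\to0$ at $t_-$, and so is rising throughout. ∎

In particular, we regard the end of a solution as a concave set $E$ with $Y(E)=Y$.

Let $K\subset\mathcal E$ be closed. A *test function* at $q\in K$ is a smooth $f$ defined near $q$ such that $f|_K$ has a local maximum at $q$, $\nabla f(q)\ne0$, and
$$A_f:=|\nabla f|^{-1}\operatorname{Hess}f|_{\nabla f^\perp}>0\quad\text{at }q.$$
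Call $K$ a *$\psi$-set* if every test function satisfies $\det A_f\le\psi(\nabla f/|\nabla f|)$ at $q$. The closure of any union of $\psi$-sets is a $\psi$-set: subtract $d(q,\cdot)^4$ to make the maximum strict, and pass to nearby maxima on members of the union.

**Lemma 4.** *(a) The complement of the end of a $\psi$-solution is a $\psi$-set.*

*(b) If the height $h$ of a concave set has a positive local maximum at $q$ on a $\psi$-set, then $\tanh^2h(q)\le\sup\psi$.*

*(c) Let $\mathcal E$ be incomplete and $E$ concave. If $\mathcal E\setminus E$ has a test function at $q$, there is a concave set $E'\supset E\cup\{q\}$ with $E'\setminus E$ arbitrarily close to $q$.*

*Proof.* (a) Replace the test function $f$ by the signed distance from its level set through $q$. Near $q$ we have $h\ge f$, with equality on the normal ray from $q$. This ray is therefore vertical, and $\operatorname{Hess}h\ge\operatorname{Hess}f$ along it. Letting the height tend to $0$ gives $A\ge A_f$.

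(b) By Lemma 1(b),
$$\sinh h(\exp_qw)\ge\sinh h(q)\cosh|w|+\cosh h(q)\,dh(w)\,\frac{\sinh|w|}{|w|}.$$
The right side defines a test function with $A_f=\tanh h(q)\,\mathrm{Id}$.

(c) Normalise $f(q)=0$, and replace $f$ by $e^{\lambda f}-1-d(q,\cdot)^4$ with $\lambda$ large. Then $f$ is strictly convex on a small closed ball $B$ about $q$, and negative on $B\setminus(E\cup\{q\})$. Put
$$E'=E\cup(\operatorname{int}B\cap\{f>-\varepsilon\}).$$
As $\varepsilon\to0$, the set $E'\setminus E$ shrinks to $q$.

A geodesic leaving a point of $E'\setminus E$ with $df\ge0$ stays in $E'$ and reaches $\partial B$ at a point of $E$. Since it started outside $E$, it then continues forever in $E$. The geodesics of this kind from $q$ lie in $E$ for all positive time, so $H(\nabla f)\subset D_q$ by Lemma 3(d). By (P), for small $\varepsilon$ the corresponding inclusion holds at every point of $E'\setminus E$.

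Now let $\gamma$ be a maximal geodesic of $E'$ with $t_->-\infty$. Where $\gamma(t)\in E$, the required properties follow from concavity of $E$. Where $\gamma(t)\notin E$, we have $df(\gamma')>0$, since otherwise $\gamma$ would be backward complete. The preceding paragraph then applies. ∎

## 4. Regularity

Put $\rho=\sqrt\psi$. A Lagrangian plane as in Lemma 1(b) has a basis
$$w_l=(\cos\theta_l\,e_l,\ \rho\sin\theta_l\,e_l),\qquad l=1,2,\quad \theta_l\in[0,\pi/2],\tag{3}$$
where $e_1,e_2$ is an oriented orthonormal basis of $\nu^\perp$. For an immersion, the principal curvatures are $\rho\tan\theta_l$, and the equation $\det A=\psi$ reads $\theta_1+\theta_2=\pi/2$.

Call a connected $C^{1,1}$ immersed surface with unit normal $\mathsf n$ a *weak solution* if the tangent planes of $\nu=g^{-1}\mathsf n$ almost everywhere have the form (3) with $\theta_1+\theta_2=\pi/2$. As before, $e$ denotes the base point of $\nu$.

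**Proposition 5.** *Weak solutions are smooth. Graphical weak solutions in a compact part of a chart, with uniformly bounded $C^{1,1}$ norms, subconverge in $C^\infty_{\rm loc}$ to a weak solution.*

*For a weak solution, either $e$ is an immersion with $A>0$ and $\det A=\psi(\nu)$, or $\nu$ is a local diffeomorphism into the unit normal bundle of a geodesic.*

*Proof.* Let $i$ be rotation by $\pi/2$ in $\nu^\perp$. Labourie's complex structure on the contact distribution is $J(v,w)=(\rho^{-1}iw,\rho iv)$. Extend it to an almost complex structure on $SX\times\mathbb R$. The angle condition says $Jw_1=w_2$.

We use three standard facts about $J$-holomorphic maps [MS, §2.3 and Appendix B]. Maps of class $W^{1,p}$, $p>2$, are smooth. Sequences bounded in $W^{1,p}_{\rm loc}$ with values in a compact set subconverge smoothly. A nonconstant map has a local expansion $u(z_0)+u_m(z-z_0)^m+O(|z-z_0|^{m+1})$ with $u_m\ne0$.

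Write the surface as a graph over $\mathbb D$. Then $\nu:\mathbb D\to SX$ is Lipschitz, and $\Pi\circ\nu=\mathrm{id}$ for a fixed smooth map $\Pi$. All planes (3) project isomorphically to $\mathsf n^\perp$ after flowing for time $1$. The complex ones form a compact connected family. So $J$ induces on $\mathbb D$ a consistently oriented measurable conformal structure of bounded dilatation.

The measurable Riemann mapping theorem [AIM] gives a quasiconformal $\chi:\mathbb D\to\mathbb D$ fixing $0$, of class $W^{1,p}_{\rm loc}$ with $p>2$, such that $u=\nu\circ\chi$ is $J$-holomorphic. Hence $u$ and $\chi=\Pi u$ are smooth. Since $|u(z)-u(z_0)|\le C|\chi(z)-\chi(z_0)|$, the map $d\Pi$ is injective on $\mathbb Cu_m$. The homeomorphism $\chi$ thus has local degree $\pm m$. So $m=1$, $\chi$ is a diffeomorphism, and $\nu$ is smooth.

Under uniform $C^{1,1}$ bounds, the maps $\chi_j$ are uniformly quasiconformal. They are bounded in $W^{1,p}_{\rm loc}$ for a fixed $p>2$ and subconverge to a homeomorphism [AIM]. Then $u_j$ and $\chi_j$ subconverge smoothly, and the limit of $\chi_j$ is a diffeomorphism by the same argument. This proves compactness.

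For the dichotomy, use a holomorphic coordinate $z$ and a unitary trivialisation of $\nu^\perp$, with connection $D=d+i\tau$. Holomorphicity means
$$de=a\,dz+b\,d\bar z,\qquad \nabla\nu=\rho(a\,dz-b\,d\bar z).$$
The Jacobian $\mu=|a|^2-|b|^2$ of $de$ satisfies $\langle de,\nabla\nu\rangle=\rho\mu|dz|^2\ge0$.

Write $\equiv$ for equality modulo smooth multiples of $\mu$. We have $d^D(de)=0$, and the Codazzi and Gauss equations give $d^D(\nabla\nu)\equiv0$ and $d\tau\equiv0$. With $\ell=\log\rho$, the first two identities give
$$D_{\bar z}a=D_zb\equiv-\tfrac12(\ell_{\bar z}a+\ell_zb).$$
Near a zero of $\mu$ both $a$ and $b$ are nonzero, and
$$\partial_{\bar z}\log(a/\bar b)+2i\tau_{\bar z}=\frac{D_{\bar z}a}{a}-\overline{\Big(\frac{D_zb}{b}\Big)}\equiv\frac{\ell_z\,\mu}{2a\bar b}\equiv0.$$
Apply $\partial_z$ and take real parts. The connection contributes a multiple of $d\tau$. Also $\mu=|b|^2(e^{2w}-1)$, where $w=\log|a/b|\ge0$. We obtain $|\Delta w|\le C(w+|\nabla w|)$.

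By the strong maximum principle, $\mu$ is positive everywhere or vanishes identically. The first case is the first alternative. In the second, $e$ has rank one, so locally its image is a curve and $\nu$ fills an open part of its normal bundle. Since $\langle de,\nabla\nu\rangle=0$, the curvature vector of the curve is orthogonal to an arc of normals, and hence vanishes. ∎

In the second alternative, if $\nu$ is complete, it covers the normal bundle, and $\nu^+$ is exceptional. We call this case a *tube*.

## 5. Perron's method and Theorem A

**Proposition 6.** *Let $\mathcal E$ be incomplete. Let $E^0$ be concave with height $h^0$ and $Y(E^0)=Y$, and let $T>0$. Let $K$ be the largest $\psi$-set contained in $\{h^0\le T\}$.*

*Then $E=\mathcal E\setminus K$ is concave, $Y(E)=Y$, and $\theta_1+\theta_2\le\pi/2$ almost everywhere on $\Sigma$. If $h^0<T$ on $K$, then $\nu$ defines a $\psi$-solution or a tube.*

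*Proof.* Let $E$ be the union of all concave sets disjoint from $K$. It contains $\{h^0>T\}$, so $Y(E)=Y$. By Lemma 4(c), its complement has no test functions at points outside $K$. So the complement is a $\psi$-set, and it equals $K$ by maximality.

Fix $s\in\Sigma$ where $\nu$ is differentiable, and put $q=e(s)$. Let $V(t)$ be the matrix of Jacobi fields with initial data (3), and put $S=V'V^{-1}$. Under a variation of the angles, the Wronskian
$$V^T\dot SV=V^T\dot V'-V'^T\dot V=\rho\operatorname{diag}(\dot\theta_1,\dot\theta_2)$$
is independent of $t$. So $S(1)$ increases strictly when both angles do.

Given $\tilde\theta_l\in(0,\pi/2)$, take a small smooth surface through $q$ with normal $\nu(s)$, principal directions $e_l$ and principal curvatures $\rho\tan\tilde\theta_l$. Let $f$ be the signed distance from it, defined near the segment $[q,\pi s]$.

*Suppose $\theta_1+\theta_2>\pi/2$.* Choose $\tilde\theta_l<\theta_l$ with sum greater than $\pi/2$. By Taylor's formula, the lift of $\{f=1\}$ near $s$ lies in $\{h>1\}$, except at $s$. Its backward normal segments of length $1$ therefore lift, apart from the point $q$. This gives a continuous lift to $E$ of $\{f\ge0\}\setminus\{q\}$ near $q$. On this lift $h\to0$ at $q$, because $h$ is 1-Lipschitz and tends to $0$ on the central segment.

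The rays from $q$ towards $H(\nu(s))$ start in this set. By Lemma 3(d), their lifts converge to a point $\tilde q\in\mathcal E$, which lies in $K$ since $h(\tilde q)=0$. By connectedness, our lift agrees with the local inverse of $\pi$ at $\tilde q$. So $f\circ\pi$ is a test function at $\tilde q$ with $\det A_f>\psi$, a contradiction.

*Suppose $\theta_1+\theta_2<\pi/2$ and $h^0<T$ on $K$.* Choose $\tilde\theta_l>\theta_l$ with sum less than $\pi/2$. For a small closed disc $U\subset\Sigma$ about $s$, we have $f\circ\pi>1$ on $U\setminus\{s\}$, and hence $f\circ e>0$ there. We may also assume $\partial_t(f\circ\pi)\ge1/2$ on $U\times(0,1]$. Put
$$K'=\{(s',t)\in U\times(0,1]:f(\pi(s',t))\le\varepsilon\}.$$
This set is nonempty and closed in $E$, and $(s',t)\to(s,0)$ uniformly on it as $\varepsilon\to0$. For small $\varepsilon$, its boundary in $E$ is thus a smooth convex surface with $\det A<\psi$. So $K\cup K'$ is a $\psi$-set.

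Finally, $\lim_{t\to0}h^0(s,t)<T$. Otherwise, by completeness of the superlevel sets of $h^0$, the vertical line would converge to a point of $K$ with $h^0\ge T$. Since $h^0$ is 1-Lipschitz, $K'\subset\{h^0\le T\}$ for small $\varepsilon$. This contradicts maximality.

Hence $\Sigma$ is a weak solution, and Proposition 5 applies. ∎

*Proof of Theorem A.* Suppose $X$ is convex at infinity and $(Y,\phi)$ is non-exceptional. Given $y$, take a section through $y$ over a small disc $W$, and a convex set $Q$ as in the definition, with $\xi=\phi(y)$. By Lemma 3(e), $X\setminus Q$ embeds as a concave set $E$ with $y\in Y(E)$. So the union $E^0$ of all concave sets has $Y(E^0)=Y$.

Apply Proposition 6 with $\tanh^2T>\sup\psi$. Lemma 4(b) gives $h^0<T$ on $K$. Tubes are exceptional, so we obtain a solution.

Conversely, suppose the inclusion of a small open disc $W\subset\partial X$ has a solution. Its end $E$ is an open subset of $X$ containing no maximal geodesic of finite length. So $Q=X\setminus E$ is convex. Its normal rays are the vertical lines, so $\partial_\infty Q=\partial X\setminus W$. ∎

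## 6. Proof of Theorem B

We iterate a local maximum principle, in the spirit of the Omori–Yau principle.

**Lemma 7.** *Let $B=\overline B(p,\delta)$, $\delta\le1$, be isometric to a ball of $X$ on which $\sec\ge-L^2$. Let $h$ be smooth near $B$, with $|\nabla h|=1$, and suppose its level sets satisfy $S\ge\tau>0$ and $\det S\ge k'>k$. Let $K\ni p$ be closed and satisfy the $k$-set condition inside $B$. Then some $p'\in K\cap\partial B$ satisfies*
$$h(p')\ge h(p)+c_0/L,\qquad c_0=c_0(\delta,\tau,k,k')>0.$$

*Proof.* Maximise $f=h-\varepsilon L^{-1}d(p,\cdot)^2$ on $K\cap B$. We have $\operatorname{Hess}d(p,\cdot)^2\le4L$ and $|\nabla f-\nabla h|\le2\varepsilon$. Let $\tilde S$ be the pull-back of $S$ by the orthogonal projection $\nabla f^\perp\to\nabla h^\perp$, which is within $O(\varepsilon)$ of an isometry. Since $S\ge\tau$, we get $A_f\ge(1-C_\tau\varepsilon)\tilde S$. For small $\varepsilon=\varepsilon(\tau,k,k')$ this gives $A_f>0$ and $\det A_f>k$. The maximum therefore lies on $\partial B$. ∎

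The doubling condition gives $G(\lambda r)\le C\lambda^NG(r)$ for all $\lambda\ge1$ and some $N$. The next lemma is essentially known [And, RT]. We include a short proof.

**Lemma 8.** *Condition (1) implies that $X$ is convex at infinity.*

*Proof.* Measure angles at $o$ from $\xi$, and choose $\vartheta>0$ so that $W$ contains all ideal points at angle less than $3\vartheta$. Let $Q_R$ be the closed convex hull of the part of $\overline B(o,R)$ at angle at least $3\vartheta$. Outside that part, $Q_R$ has no test functions, since the cut in Lemma 4(c) would produce a smaller convex set containing it.

Suppose $p_0\in Q_R$ has angle at most $\vartheta$ and $t_0=d(o,p_0)$ is large. Apply Lemma 7 repeatedly with $h=d(o,\cdot)$ and $\delta=1$. As long as the angle stays below $2\vartheta$, we obtain $p_m\in Q_R$ whose radii satisfy $c_0/G(t_m+1)\le t_{m+1}-t_m\le1$. The total change of angle is at most
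$$C\sum e^{-t_m}\le C\int_{t_0}^\infty G(t+1)e^{-t}\,dt<\vartheta$$
for $t_0$ large, independently of $R$. So the sequence never stops, contradicting $t_m\le R$. Thus $Q=\overline{\bigcup_R Q_R}$ misses a truncated cone about $\xi$, as required. ∎

*Proof of Theorem B(1).* Existence follows from Lemma 8 and Theorem A.

In the end of a $k$-solution, the Riccati equation gives
$$(\log\det S)'\ge\operatorname{tr}S\,\big((\det S)^{-1}-1\big).$$
So $x=\sqrt{\det S}$ satisfies $x'\ge1-x^2$ whenever $x\le1$, and
$$\det S\ge\tanh^2(h+\operatorname{artanh}\sqrt k).\tag{4}$$

**Claim.** *If $E_1$ is concave with smooth height satisfying (4), and $E_2$ is the end of a $k$-solution, then $E_1\subset E_2$.*

Otherwise, take $p_0=(s_0,t_0)\in E_1\setminus E_2$. Lemmas 4(a) and 7, with $\delta=\min(1,t_0/2)$, give points $p_m=(s_m,t_m)\in E_1\setminus E_2$, at successive distances $\delta$, such that
$$\frac{c_0}{G(r_m+1)}\le t_{m+1}-t_m\le1,\qquad r_m=d(o,\pi p_m).$$
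Since $r_m\le r_0+m$ and $\int dr/G=\infty$, we have $t_m\to\infty$. Discard the terms with $t_m<2$ and renumber.

By Lemma 1(b), $d_\Sigma(s_m,s_{m+1})\le Ce^{-t_m}$. Put $\varrho_m=1+\sum_{l<m}e^{-t_l}$. Then $r_m+1\le C\varrho_m(1+t_m)$, and so
$$\int_{\varrho_m}^{\varrho_{m+1}}\frac{dr}{G}\le\frac{e^{-t_m}}{G(\varrho_m)}\le Ce^{-t_m}(1+t_m)^N(t_{m+1}-t_m).$$
The right side is summable. Using $\int dr/G=\infty$ again, we see that $\varrho_m$ is bounded. Hence $s_m$ converges in $Y(E_1)\subset Y=Y(E_2)$. Lemma 3(b) now gives $p_m\in E_2$ for large $m$. This contradiction proves the claim.

Two solutions therefore have the same end, hence the same vertical lines, and so coincide.

Suppose an exceptional problem has a solution, with end $E_2$. Let $\Gamma$ be a geodesic whose endpoints include the omitted points. Let $E_1$ be the covering of $X\setminus\Gamma$ corresponding to $\phi^{-1}(\partial X\setminus\partial_\infty\Gamma)$. Riccati comparison gives $\det S\ge\tanh h\coth h=1$ on $E_1$, so $E_1\subset E_2$. If $\phi$ omits at most one point, then $\mathcal E=X$ and $X\setminus E_2\subset\Gamma$. If it omits two, then $\mathcal E=E_1=E_2$. In both cases $e(Y)\subset\Gamma$, which is impossible for an immersion. ∎

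*Proof of Theorem B(2).* Choose a smooth nondecreasing $\tilde G\le G$, equal to $1$ near $0$, with $\tilde G(s)\ge G(s-1)$ for $s\ge2$. Solve $F''=\tilde G^2F$, $F(0)=0$, $F'(0)=1$. Give $X=\mathbb R\times\mathbb R^2$ the metric
$$dt^2+\cosh^2t\,\big(ds^2+F(s)^2d\vartheta^2\big).$$
Its sectional curvatures lie between $-1$ and $-(\tilde G(s)^2+\sinh^2t)/\cosh^2t$. The distance from the origin is at least $s$, so (1) holds.

Riccati comparison on $[s-1,s]$ gives $F'/F\ge\tanh(1)\,\tilde G(s-1)$. Hence $\int^\infty F/F'<\infty$. For $0<\lambda<1$, define a smooth bounded radial function $w$ by
$$\tanh w(s)=\lambda\exp\Big(-\int_s^\infty F/F'\Big).$$
The principal curvature of the graph $t=w(s)$ in the $\vartheta$-direction is the normal derivative of $\log(F\cosh t)$. It is proportional to
$$\tanh w-(\tanh w)'\,F'/F=0.$$
So $\{t\le w(s)\}$ has no test functions.

The set $Q=\{t\le0\}$ is convex. Take the non-exceptional problem $Y=\partial X\setminus\partial_\infty Q$, with $E^0=\{t>0\}$ and $h^0=t$. Apply Proposition 6 with $\tanh T>\max(\lambda,\sqrt k)$. By Lemma 4(b) it yields a $k$-solution. By maximality, $K$ contains $\mathcal E\cap\{t\le w(s)\}$, so
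$$\operatorname{artanh}\lambda\le\sup_Kt<\infty.$$
Letting $\lambda\to1$ produces infinitely many distinct solutions. ∎

## 7. Proof of Theorem C

Here $\psi$ may exceed $1$, so Lemma 4(b) gives no bound. We replace it by an estimate based on the isoperimetric inequality of the surface itself.

**Proposition 9.** *Assume the hypotheses of Theorem C. Let $E\subset E^0$ be concave, with $Y(E)=Y$ and $\theta_1+\theta_2\le\pi/2$ almost everywhere for $E$. Then $h^0\le T_0(\Lambda,c)$ on $\mathcal E\setminus E$.*

*Proof.* Constants $C$ depend only on $\Lambda$ and $c$. Let $p\notin E$ have $h^0(p)>4$, and let $z$ be the point with $h^0=3$ on its vertical line in $E^0$. That line is backward incomplete, so once in $E$ it stays in $E$. Hence $z\notin E$.

Let $\Omega\subset\{h^0\ge3\}$ be the union of the rays from $z$ that are rising in $E^0$. It projects homeomorphically onto a closed half-space of $X$. Let $r$ be the radial coordinate on $\Omega$, and $\vartheta$ the angle at $z$ from the vertical.

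*Step 1: a disc of almost negative curvature.* By Lemma 3(b) applied to $\{h>1\}$, the set $\Omega\cap\{h\le1\}$ is compact. Along each ray from $z$, the function $h$ is zero until the ray enters $E$, and has positive derivative afterwards. So for $0<t\le1$, the surface $\Delta_t=\Sigma_t\cap\Omega$ is a $C^{1,1}$ radial graph over a closed hemisphere.

The vertical projections of all the $\Delta_t$ to $\Sigma$ lie in a fixed compact set, because the closed 1-neighbourhood of $\Omega\cap\{h\le1\}$ is compact.

Let $\kappa_t=\det S+\sec(T\Sigma_t)$, defined almost everywhere. In the basis (3), the density of $(\kappa_t+c^2)\,dA$ is $\det V'(t)+(\sec+c^2)\det V(t)$. At $t=0$ this is at most $-\psi\cos(\theta_1+\theta_2)\le0$. Hence
$$\omega_t:=\int_{\Delta_t}(\kappa_t+c^2)_+\,dA\longrightarrow0\qquad(t\to0).\tag{5}$$

*Step 2: an integral bound.* A smooth Riemannian disc with boundary length $\mathsf L$, area $\mathsf A$, curvature $\kappa$ and $\omega=\int(\kappa+c^2)_+$ satisfies the Alexandrov–Bol inequality [BZ, §2.2]:
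$$\mathsf L^2\ge2(2\pi-\omega)\mathsf A+c^2\mathsf A^2.$$
For small $t$, apply it to subdiscs of smooth approximations of $\Delta_t$. Filling in holes gives $\mathsf L\ge c\mathsf A$ for all subdomains. By the coarea formula and passage to the limit, $c\int|w|\le\int|\nabla w|$ for Lipschitz $w$ on $\Delta_t$ vanishing on the boundary. Applying this to $|w|^n$ gives $c\|w\|_n\le n\|\nabla w\|_n$.

Take
$$n=4\Lambda+2,\qquad\varepsilon=\min\Big(\frac12,\frac c{2n}\Big),\qquad\eta=\min(r,1)\cos\vartheta,\qquad w=\eta e^{\varepsilon r}.$$
Since $|\nabla\eta|\le Ce^{-r}$, we have $|\nabla w|\le\varepsilon w+Ce^{-r/2}$. Therefore $\|w\|_n\le C\|e^{-r/2}\|_n$.

In a unit ball centred in $\Omega$, the set $\{h\le t\}$ is convex, so $\Sigma_t$ has area at most $C$ there. For $R\ge1$, the set $\Omega\cap\{r\le R\}$ is covered by $CRe^{2\Lambda R}$ such balls. By the choice of $n$,
$$\int_{\Delta_t}w^n\,dA\le C.\tag{6}$$

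*Step 3: a pointwise bound.* We use the Alexandrov–Bakelman–Pucci argument in the form of [Ca]. Let $M=w(p_*)$ be the maximum of $w$ on $\Omega\cap\{h\le t\}$. Since $M\ge w(p)=e^{\varepsilon(h^0(p)-3)}$, it suffices to bound $M$. Suppose $M$ is large.

On $B=\overline B(p_*,2)$, the oscillation of $\eta$ is at most $Ce^{-r(p_*)}\le C\eta(p_*)/M$. Thus $B\subset\Omega$, $w\ge M/C$ on $B$, and
$$r\le r(p_*)+C/M\quad\text{on }B\cap\{h\le t\}.$$
For $x\in B(p_*,1/2)$ put $f_x=r-\delta\,d(x,\cdot)^2$. Fix $\delta=\delta(\Lambda)>0$ so small that $A_{f_x}\ge1/2$ and $1/2\le|\nabla f_x|\le3/2$ on $B$. For large $M$, the maximum of $f_x$ on $B\cap\{h\le t\}$ is attained inside $B$, at a point $y\in\Delta_t$. Consequently
$$x=\exp_y\frac{\lambda\nabla h-\nabla r}{2\delta}\quad\text{for some }\lambda\in[1/2,3/2].$$
Almost everywhere on the set of these contact points, $S\ge1/2$. There the Jacobian of the displayed Lipschitz map of $(y,\lambda)$ is at most $C\det(\mathrm{Id}+S)\le C\det S$. The area formula gives
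$$\operatorname{vol}B(p_*,1/2)\le C\int_{\Delta_t\cap B}\det S\,dA\le C\big(\omega_t+\Lambda^2\operatorname{area}(\Delta_t\cap B)\big).$$
By (5), $\operatorname{area}(\Delta_t\cap B)\ge1/C$ for small $t$. Now (6) gives $M\le C$. ∎

*Proof of Theorem C.* By Lemma 8, $X$ is convex at infinity. For a non-exceptional problem, let $E^0$ be the union of all concave sets, so that $Y(E^0)=Y$. Apply Proposition 6 with $T>T_0$. Proposition 9 gives $h^0<T$ on $K$, and we obtain a solution.

Now suppose an exceptional problem has a solution, with end $E$, and put $K=\mathcal E\setminus E$.

If $\phi$ omits no point, $Y$ is a negatively curved sphere, contradicting Gauss–Bonnet.

If $\phi$ omits one point $\zeta$, then $K\subset X$ is convex and contains a ray to $\zeta$. Apply Proposition 9 with $E^0$ the complement of a subray. It shows that $K$ lies within distance $T_0$ of every subray, which is absurd.

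If $\phi$ omits the two endpoints of a geodesic $\Gamma$, then $\mathcal E$ is a covering of $X\setminus\Gamma$ and is itself concave. The set $K$ is nonempty since $e$ is an immersion, and it lies within distance $T_0$ of $\Gamma$ by Proposition 9. The closure of $\pi(K)$ in $X\setminus\Gamma$ is a nonempty $\psi$-set for the problem $\partial X\setminus\partial_\infty\Gamma$.

Apply Propositions 6 and 9 to that problem, with $E^0=X\setminus\Gamma$ and $T>T_0$. The largest $\psi$-set is nonempty, so we obtain a solution rather than the tube about $\Gamma$. It bounds a convex set within distance $T_0$ of $\Gamma$. It is thus a complete annulus with at most linear area growth and curvature at most $-c^2$. But such a curvature bound forces exponential area growth, since a neighbourhood of an ideal point of the universal cover not fixed by the cyclic deck group embeds in the annulus. This is a contradiction. ∎

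## 8. Compactness

We first record a topological fact. Suppose local homeomorphisms $\phi_j$ converge locally uniformly to a local homeomorphism $\phi$. Near any $y$, they have local inverses $\alpha_j$ over a fixed disc $W\ni\phi(y)$, converging uniformly to that of $\phi$.

Indeed, let $U$ be a closed disc about $y$ on which $\phi$ is injective, and take $\overline W\subset\phi(\operatorname{int}U)$. For large $j$, the map $U\cap\phi_j^{-1}(W)\to W$ is a proper local homeomorphism of degree $\pm1$, and all its local degrees have the same sign. It is therefore a homeomorphism.

*Proof of Theorem D.* Let $E_j\subset\mathcal E_j$ be the end of $e_j$. Fix $y\in Y$, put $\xi=\phi(y)$, and take $W$ and $\alpha_j$ as above. The first two steps follow the outline of [S1, §5].

*Step 1: $e_j(y)$ does not accumulate at $\xi$.* Choose a closed convex $Q$ with $\xi\notin\partial_\infty Q$, whose ideal boundary contains a neighbourhood of $\partial X\setminus W$. By Lemma 3(e), $x\mapsto[x,\alpha_j]$ embeds $X\setminus Q$ as a concave subset of $\mathcal E_j$. We claim that, for some $T$ independent of $j$,
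$$d(x,Q)>T\ \Longrightarrow\ [x,\alpha_j]\in E_j.\tag{7}$$

Under the hypotheses of Theorem C, apply Proposition 9 with $E^0$ the union of this concave set and $E_j$.

Suppose instead that $\sup\psi<1$. The set $Q$ contains the cone from any of its points over $\partial_\infty Q$, so all ideal accumulation points of $X\setminus Q$ lie in $W$. By Lemma 3(b), the set of $x\notin Q$ with $[x,\alpha_j]\notin E_j$ is bounded. If it is nonempty, $d(\cdot,Q)$ attains a maximum on it, and Lemma 4(a,b) gives (7).

If $e_j(y)\to\xi$ along a subsequence, the closed ray from $e_j(y)$ to $\phi_j(y)$ eventually lies in $\{d(\cdot,Q)>T\}$. By (7) it lifts to $E_j$, and far out the lift is the vertical line of $y$. That line would then extend to height $0$, which is impossible.

*Step 2: $e_j(y)$ is bounded.* Otherwise a subsequence converges to an ideal point $\zeta\ne\xi$. Every disc containing $\xi$ with closure in $\partial X\setminus\{\zeta\}$ then lies in $H(g^1\nu_j(y))$ for large $j$. By Lemma 3(a) and Carathéodory convergence, $\phi$ has sections through $y$ over all such discs, and hence over $\partial X\setminus\{\zeta\}$.

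The image of this section is open, and its frontier lies over $\zeta$. If the frontier is empty, the image is $Y$. If not, the section extends over $\zeta$, because a punctured disc is connected, and the extended image is $Y$. In both cases $(Y,\phi)$ is exceptional, a contradiction.

*Step 3: local convergence.* The height $h_j$ is convex, and at each point it is touched from above by the distance to the foot of the vertical line. By Step 2, its Hessian is uniformly bounded on the ball of radius $1/2$ about $(y,1)$. So $\{h_j=1\}$ contains a graph of fixed size about $(y,1)$, with uniform $C^{1,1}$ bounds.

By Proposition 5, every subsequence of these graphs subconverges smoothly to a weak solution. The limit is strictly convex, so its map $\nu^+$ is a local homeomorphism. By the topological fact above, the maps $\nu_j^+$ of the graphs have uniformly convergent inverses over a fixed disc about $\xi$. Viewed in $Y$, these inverses are sections through $y$, so they equal $\alpha_j$. Thus $\nu_j=(\nu_j\circ\alpha_j)\circ\phi_j$ subconverges uniformly near $y$.

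As this holds for every subsequence and every $y$, the maps $\nu_j$ are equicontinuous. A subsequence converges locally uniformly on $Y$ to a map $\nu$ with $\nu^+=\phi$. The limit comes from a weak solution, and the graphs converge smoothly.

*Step 4: completeness.* Let $\gamma:[0,1)\to Y$ be a path such that $\nu\circ\gamma$ has finite length, and let $v\in SX$ be its limit. Choose an open disc $D\ni v^+$ with closure in the interior of $H(g^1v)$. For $t_0$ close to $1$, we have $\phi(\gamma([t_0,1)))\subset D$, and $D\subset H(g^1\nu_j(\gamma(t_0)))$ for large $j$.

By Carathéodory convergence, $\phi$ has a section $\alpha$ over $D$ through $\gamma(t_0)$. Then $\gamma=\alpha\circ\phi\circ\gamma$ on $[t_0,1)$, so $\gamma$ converges to $\alpha(v^+)$. Hence $\nu$ is complete. It is not a tube, since $(Y,\phi)$ is non-exceptional. By Proposition 5 it defines a solution. ∎

*Proof of Corollary E.* We check that the convergence is automatically in the sense of Carathéodory. Let $\alpha_j:D\to Y$ be sections of $\phi_j$ through $y$. They are injective and holomorphic, and near $\phi(y)$ they converge to the local inverse of $\phi$.

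The universal cover of $Y$ is $\mathbb D$ or $\mathbb C$, since the sphere is exceptional. The lifts of $\alpha_j$ through a fixed lift of $y$ form a normal family, by Montel's theorem in the first case and Koebe's distortion theorem in the second. A limit takes values in the universal cover, by the maximum principle when that cover is $\mathbb D$. It projects to a section of $\phi$ over $D$ through $y$.

Theorem D and uniqueness now give convergence of the whole sequence. In $\mathbb H^3$ the map $v\mapsto v^+$ is smooth, so in Step 3 the maps $e_j\circ\alpha_j$ converge smoothly. The holomorphic maps $\phi_j$ also converge smoothly, and therefore so do the maps $e_j$. ∎
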